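\documentclass[11pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\let\hat\widehat
\let\tilde\widetilde
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\Cov{\mathrm{Cov}}
\def\Var{\mathrm{Var}}
\def\sign{\mathrm{sign}}
\def\dv{\mathrm{div}}
\def\cE{\mathcal{E}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cT{\mathcal{T}}
\def\bPhi{\overline{\Phi}}

\begin{document}

\title{Sharp Uniform Inference After Model Selection in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{trtw} showed that the truncated Gaussian (TG) statistic remains
asymptotically pivotal under nonnormal errors, provided the number of
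predictors $d$ is fixed and the scaled mean is bounded. We determine how far
this extends. For independent errors with regular densities, and any
polyhedral selection rule with $N$ outcomes, we prove that the conditional
law of the statistic is within $O(\|v\|_\infty\log N)$ of uniform in total
variation, on average over the selected model. Here $v$ is the unit
contrast. For $k$ steps of forward stepwise regression, least angle
regression, or the lasso, with contrast entries of order $n^{-1/2}$, the
bound is $O(k\log d/\sqrt n)$. For a single model with $m$ constraints and
probability $p$, we obtain $O(\|v\|_\infty\log m\,\log(m/p))$. Neither bound
restricts the mean or the shape of the selection events, and both are
attained. In particular, $\log d=o(\sqrt n)$ is the exact range of uniform
validity for a fixed number of forward steps. We also treat errors without
densities, and an estimated variance.
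\end{abstract}

\section{Introduction}

Conditioning on the outcome of a selection procedure is now a standard route
to p-values and confidence intervals for adaptively chosen parameters. When
the selection events are polyhedra, it leads to the {\it truncated Gaussian}
(TG) statistic of \citet{lee} and \citet{ttlt}. Forward stepwise regression
(FS), least angle regression (LAR), and the lasso are all of this type.

Let $X\in\R^{n\times d}$ be a nonrandom predictor matrix, and suppose that
\begin{equation}
\label{eq:model}
Y_i=\theta_i+\epsilon_i,\quad i=1,\ldots,n,
\end{equation}
where $\theta\in\R^n$ is arbitrary and the errors are independent, with mean
zero and variance $\sigma^2$. If they are normal, the TG statistic is
exactly uniform given the selected model. The main theorem of
\citet[Theorem 7]{trtw} says that it is uniform in the limit for nonnormal
errors, when $d$ is fixed, $X^TX/n$ has a nonsingular limit, and
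$X^T\theta/\sqrt n$ converges to a point of a fixed compact set. Their
Theorem 12 shows that it can fail when $d$ grows. This leaves open where
validity ends, and how large the error is before that point. We answer both
questions for errors with regular densities.

\subsection{Uniform convergence}

Write $\hat M$ for the selected model, $v_M$ for the unit contrast examined
when $\hat M=M$, and $T_M$ for the TG statistic evaluated at the true value
of $v_M^T\theta$. Let $p_M=\P(\hat M=M)$. For $p_M>0$, we measure the error
by the total variation distance
\[
\Delta_M=\sup_{B\subseteq[0,1]\text{ Borel}}
\big|\P(T_M\in B\,|\,\hat M=M)-\mathrm{Leb}(B)\big|.
\]
At every level, the conditional coverage of the TG interval is within
$\Delta_M$ of nominal. The average $\sum_Mp_M\Delta_M$ bounds the error of
the unconditional statistic $\cT=T_{\hat M}$ and of unconditional coverage.
Our bounds hold at each $n$, so they yield uniform convergence over any
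class of problems on which their right-hand sides tend to zero.

\subsection{Summary of main results}

\begin{enumerate}
\item For any polyhedral rule with $N$ models, and errors with regular
densities, $\sum_Mp_M\Delta_M$ is at most of order
$\max_M\|v_M\|_\infty\log(2N)$ (Theorem \ref{thm:main}(b)). For FS, LAR, and
the lasso, with contrast entries of order $n^{-1/2}$, this gives validity
over all $\theta\in\R^n$ when $k\log d=o(\sqrt n)$ (Corollary
\ref{cor:paths}).

\item For each model defined by $m$ inequalities, $\Delta_M$ is at most of
order $\|v_M\|_\infty\log(2m)\log(2m/p_M)$ (Theorem \ref{thm:main}(a)). Thus
conditional validity extends to very rare models, without randomization.

\item Both bounds are attained up to constants. The first is attained by FS
under every nonnormal Lipschitz density with three moments (Theorem
\ref{thm:lower}).

\item For arbitrary errors we give a weaker finite-sample bound, again for
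all $\theta$, which recovers the fixed-$d$ theorem (Theorem
\ref{thm:general}). The logarithmic bounds are false in this generality,
even for uniform errors (Theorem \ref{thm:rough}).

\item Replacing $\sigma$ by $\hat\sigma$ changes the statistic by at most
$|\log(\hat\sigma/\sigma)|$ (Theorem \ref{thm:sigma}).
\end{enumerate}

\subsection{Related work}

The closest high-dimensional result is \citet[Theorem 3]{tt17}. It gives
unconditional convergence when $\delta_n^{-6}nM_n^3\log^4(mN)\to0$. Here
$\delta_n$ is an assumed lower bound on the width of the truncation
interval, and $1/\delta_n$ bounds its distance from the origin. The
influence parameter $M_n$ is at least $\|v\|_\infty$, and it blows up as a
facet becomes parallel to $v$. At best this allows $\log N=o(n^{1/8})$, and
their lasso example requires $\log d=o(n^{1/14})$. We remove the geometric
conditions, reach the optimal exponent $1/2$, and obtain conditional
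statements. Their errors need only three moments, so their theorem is not a
special case of ours. Theorem \ref{thm:rough} shows that one cannot drop
both their geometric conditions and our density conditions.

In fixed dimension, \citet{akm} and \citet{mccloskey} obtain unconditional
uniform guarantees without bounding the mean. \citet{jt} allow growing
dimension in generalized linear models by Gaussian coupling; Theorem
\ref{thm:general} is also a coupling argument. Rare selection events have
been handled by randomizing the selection \citep{tt18,panigrahi,bdp}.
\citet{ota} studies proportional dimensions under normal errors. Central
limit theorems for polyhedra \citep{cckk} control the additive error in the
probability of one event, which is not enough when that probability is of
order $d^{-k}$.

Lemmas \ref{lem:single} and \ref{lem:partition} have Gaussian counterparts.
Building on \citet{nazarov}, \citet[Proposition 69]{dns} bound the convex
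influence of a polyhedron by $O(\log m)$. \citet[Appendix E]{io} bound
Gaussian second moments on a polyhedron, using projections onto spans of
facet normals, and refer to a related estimate for convex partitions. Our
lemmas concern nonnormal product laws. The reduction to them uses the score
form of Stein's method \citep{sdhr}.

\subsection{Notation}

We write $\phi,\Phi$ for the standard normal density and distribution
function, and $\bPhi=1-\Phi$. The vector $\one_S$ is the indicator of
$S\subseteq\{1,\ldots,n\}$. For $K\subseteq\R^n$ we abbreviate
$\P(K)=\P(\epsilon\in K)$ and $\E[W;K]=\E[W1\{\epsilon\in K\}]$. The entropy
of the selected model is $H(\hat M)=\sum_Mp_M\log(1/p_M)\leq\log N$. The
letter $C$ denotes a universal constant unless stated otherwise. Outside
Section \ref{sec:sigma} we scale so that $\sigma=1$. Proofs are in the
appendix.

\section{Selective inference}

\subsection{Model selection}
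\label{sec:selection}

A {\it polyhedral selection rule} is a cover of $\R^n$ by $N=|\cM|$
polyhedra
\[
\Pi_M=\{y:Q_My\geq c_M\},\quad M\in\cM,
\]
with nonempty, disjoint interiors. Each $Q_M$ has at most $m$ rows, all
nonzero, where $m\geq1$. The rule selects $M$ when $Y\in\Pi_M$, with ties
broken by a fixed ordering. We can always take $m\leq N$: each cell is
separated from each other cell by a hyperplane, and as the cells cover
$\R^n$, it equals the intersection of the resulting half-spaces.

For $k\leq d$ steps of FS, LAR, or the lasso, let the model record which
variable enters or leaves at each step, and with which sign. (For LAR and
the lasso with $k\geq2$, assume $X$ is in general position.) Then
\begin{equation}
\label{eq:counts}
N\leq(2d)^k,\qquad m\leq3kd.
\end{equation}
For FS, each step compares one signed, normalized residual correlation with
at most $2d$ others. For LAR and the lasso, the record makes each knot, and
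the solution at that knot, a linear function of $y$. It is the correct
record when the knots are ordered and nonnegative and the at most $2d$
correlation and sign constraints hold at each knot; compare \citet{ttlt}.

Our results apply equally to finer records, with their own $N$ and $m$. For
example, the FS record of \citet{trtw} includes all active signs at all
steps, which adds at most $k^2$ to $\log N$.

\subsection{The truncated Gaussian pivot}

Fix $M$ and a unit vector $v=v_M$. For $y$ in the interior of $\Pi_M$, put
\[
s_\pm=\sup\{s\geq0:y\pm sv\in\Pi_M\},\qquad
x=v^T(y-\theta),\quad a=x-s_-,\quad b=x+s_+.
\]
The endpoints $a,b$ may be infinite, and do not change as $y$ moves along
$v$. The TG statistic is
\begin{equation}
\label{eq:pivot}
T_M=\frac{\Phi(b)-\Phi(x)}{\Phi(b)-\Phi(a)}.
\end{equation}
On the boundary of $\Pi_M$ it may be given any value in $[0,1]$. It involves
$\theta$ only through $v^T\theta$. The level $1-\alpha$ TG interval collects
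the trial values of $v^T\theta$ for which \eqref{eq:pivot} lies in
$[\alpha/2,1-\alpha/2]$.

A {\it regression contrast} is a unit vector proportional to
$X_A(X_A^TX_A)^{-1}e_j$ for some set of variables $A$. If $|X_{ij}|\leq B$
and the eigenvalues of $X_A^TX_A/n$ are at least $\nu$, then
$\|v\|_\infty\leq B\sqrt{|A|/(n\nu)}$.

\section{The score residual}

Suppose $\epsilon_i$ has an absolutely continuous density $f_i$ on $\R$,
with $f_i'$ integrable. Define the {\it score residual} $R\in\R^n$ by
\[
R_i=\epsilon_i+\frac{f_i'(\epsilon_i)}{f_i(\epsilon_i)}.
\]
It vanishes for normal errors. The next lemma shows that the error of the TG
statistic is governed by the mean of $R$ on polyhedra.

\begin{lemma}
\label{lem:reduce}
Fix $M$ with $p_M>0$. For each integer $j\geq0$ there is a countable
partition $\cK_j^M$ of $\Pi_M-\theta$ into sets, each defined by at most
$2m+6$ strict or weak linear inequalities, such that
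\begin{align}
\label{eq:entropy}
\sum_{K\in\cK_j^M}\frac{\P(K)}{p_M}\log\frac{p_M}{\P(K)}
&\leq C\Big(j+\log\frac{2m}{p_M}\Big),\\
\label{eq:reduce}
p_M\Delta_M&\leq20\|v_M\|_\infty\sum_{j\geq0}2^{-j}
\sum_{K\in\cK_j^M}\big\|\E[R;K]\big\|_1.
\end{align}
\end{lemma}

No condition on $b-a$ appears. The pivot is badly behaved when the
truncation interval is short or far in the tail, but the solution of its
Stein equation is Lipschitz in $(x,a,b)$ with a universal constant.

\section{Finite-sample and asymptotic theory}

\subsection{Two nonparametric families of distributions}

Both families consist of densities $f$ on $\R$ with mean zero and variance
one. Let $\cE(\kappa)$ contain the locally absolutely continuous $f$ for
which there are a log-concave probability density $q$, a number
$\delta\in(0,1]$, and a function $\psi$ with
\begin{equation}
\label{eq:class}
f\geq\delta q,\qquad f'(x)+xf(x)=\kappa\delta\,\psi(x)q(x)\ \text{a.e.},
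\qquad\int e^{|\psi|}q\leq2.
\end{equation}
This holds, for some $\kappa$, whenever $f$ is within constant factors of a
log-concave density and $|f'(x)|/f(x)=O(1+|x|)$. Examples are the Laplace,
logistic, and skew normal laws, and all finite normal mixtures.

The Stein kernel of $f$ is $\tau(x)=f(x)^{-1}\int_x^\infty yf(y)\,dy$. It is
nonnegative, with mean one under $f$. For $\kappa\geq1$, let $\cE'(\kappa)$
contain the densities $f=e^{-V}$ with $V\in C^2(\R)$ and
\begin{equation}
\label{eq:class2}
V''\leq\kappa,\qquad\tau\leq\kappa,\qquad|\tau'|\leq\kappa.
\end{equation}
Skew normal laws and finite normal mixtures satisfy this too. The examples
are verified in Appendix \ref{app:classes}.

\subsection{Uniform convergence results}

Two inequalities control the right-hand side of \eqref{eq:reduce}. Each
bounds an $\ell_1$ norm in $\R^n$ with no dependence on $n$.

\begin{lemma}
\label{lem:single}
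Let $f_1,\ldots,f_n\in\cE'(\kappa)$, and let $K$ be an intersection of at
most $m$ half-spaces, with $p=\P(K)>0$. Then
\[
\big\|\E[R;K]\big\|_1\leq160\,\kappa^{3/2}\,p\,\log(4m)\log(2/p).
\]
\end{lemma}

\begin{lemma}
\label{lem:partition}
Let $f_1,\ldots,f_n\in\cE(\kappa)$, and let $\cK$ be a countable family of
convex Borel sets, exactly one of which contains $\epsilon$, almost surely.
Then
\[
\sum_{K\in\cK}\big\|\E[R;K]\big\|_1\leq
C\kappa\sum_{K\in\cK}\P(K)\log\frac1{\P(K)}.
\]
\end{lemma}

Combining these with Lemma \ref{lem:reduce} gives our main result.

\begin{theorem}
\label{thm:main}
Consider \eqref{eq:model} with any $n$, any $\theta\in\R^n$, any polyhedral
selection rule, and any unit contrasts $v_M$.

\smallskip\noindent
(a) If the error densities lie in $\cE'(\kappa)$, then for every $M$ with
$p_M>0$,
\[
\Delta_M\leq C\kappa^{3/2}\,\|v_M\|_\infty\,\log(2m)\,\log\frac{2m}{p_M}.
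\]
(b) If the error densities lie in $\cE(\kappa)$, then for every nonempty
$\cM_0\subseteq\cM$,
\[
\sum_{M\in\cM_0}p_M\Delta_M\leq C\kappa\,\max_{M\in\cM_0}\|v_M\|_\infty\,
\big(H(\hat M)+\log(2m)\big).
\]
In particular, $\sum_Mp_M\Delta_M\leq C\kappa\max_M\|v_M\|_\infty\log(2N)$.
\end{theorem}

Substituting \eqref{eq:counts} gives the following.

\begin{corollary}
\label{cor:paths}
Run FS, LAR, or the lasso for $k$ steps, as in Section \ref{sec:selection},
and suppose $\|v_M\|_\infty\leq L/\sqrt n$ for all $M$. Under the conditions
of parts (a) and (b), respectively,
\[
\Delta_M\leq C\kappa^{3/2}L\,\frac{\log(2d)\log(2d/p_M)}{\sqrt n},
\qquad
\sup_{\theta\in\R^n}\sum_Mp_M\Delta_M\leq C\kappa L\,\frac{k\log(2d)}{\sqrt n}.
\]
\end{corollary}

\begin{remark}
For fixed $d$, the first bound covers every mean and model with
$\log(1/p_M)=o(\sqrt n)$, and the second has the Berry--Esseen order
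$n^{-1/2}$.
\end{remark}

\begin{remark}
For the lasso at a fixed penalty \citep{lee}, the model is the signed active
set and $m\leq2d$. The weights $(4d)^{-|A|}/2$ sum to at most one over signed
sets $A$, so $H(\hat M)\leq\E|\hat A|\log(4d)+\log2$. The second bound then
holds with $1+\E|\hat A|$ in place of $k$, at each $\theta$, when the sum is
restricted to the models with $\|v_M\|_\infty\leq L/\sqrt n$.
\end{remark}

\subsection{Arbitrary error distributions}

Without densities we use a coupling, together with the following
deterministic fact.

\begin{lemma}
\label{lem:stable}
As a function of $(x,\log s_-,\log s_+)$, the statistic \eqref{eq:pivot} has
partial derivatives bounded in absolute value by $1/2$, $1/e$, and $1/e$,
respectively.
\end{lemma}

\begin{theorem}
\label{thm:general}
Let the errors be independent, with mean zero and variance one. Suppose the
contrasts and the rows of all $Q_M$ lie in the column space of $X$. Let
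$\ell_1,\ldots,\ell_n$ be the diagonal entries of the projection onto this
space, and put
\[
\rho=\sum_{i=1}^n\ell_i\,\E\Big[\epsilon_i^2
\min\big\{1,\log(2d)\sqrt{\ell_i}\,|\epsilon_i|\big\}\Big].
\]
Then for every $\theta\in\R^n$,
\[
\sum_M\,\sup_{t\in[0,1]}\big|\P(T_M\leq t,\ \hat M=M)-t\,p_M\big|
\leq C(Nm\rho)^{1/3}.
\]
\end{theorem}

\begin{remark}
If $d$ is fixed, $\max_i\ell_i\to0$, and the squared errors are uniformly
integrable, then $\rho\to0$. This recovers Theorem 7 of \citet{trtw}; its
conditional half follows on dividing by $p_M$, which is bounded below in
their setting. Their statement omits uniform integrability, but some such
condition is needed, as errors that vanish with probability $1-n^{-2}$ show.
\end{remark}

\section{Unknown $\sigma^2$}
\label{sec:sigma}

For general $\sigma$, the arguments of $\Phi$ in \eqref{eq:pivot} are divided
by $\sigma$. Let $\tilde T_M$ be the statistic obtained by dividing instead
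by an estimate $\hat\sigma>0$, which may depend on $Y$ in any way.

\begin{theorem}
\label{thm:sigma}
On the interior of $\Pi_M$, $|\tilde T_M-T_M|\leq|\log(\hat\sigma/\sigma)|$.
Hence, if the errors have densities, then for every $\gamma>0$,
\[
\sup_{t\in[0,1]}\big|\P(\tilde T_M\leq t\,|\,\hat M=M)-t\big|
\leq\Delta_M+\gamma+
\P\big(|\log(\hat\sigma/\sigma)|>\gamma\,\big|\,\hat M=M\big).
\]
\end{theorem}

Averaging over $M$ shows that any consistent $\hat\sigma$ gives
asymptotically exact unconditional coverage throughout the range of Theorem
\ref{thm:main}(b).

\begin{remark}
\citet{trtw} take $\hat\sigma$ to be essentially the sample standard
deviation $s_Y$, and leave the coverage of the resulting two-sided interval
open. For i.i.d.\ errors from a fixed law, $s_Y$ is consistent when the
sample variance $s_\theta^2$ of the entries of $\theta$ tends to zero, and
Theorem \ref{thm:sigma} then applies. Boundedness of $s_\theta^2$ is not
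enough. Take $d=k=1$, $X=\one$, $\theta\perp\one$, $s_\theta^2=S$, and
$N(0,1)$ errors. The plug-in statistic is $2\bPhi(|Z|/s_Y)$ with
$Z\sim N(0,1)$. The limiting coverage is therefore at most
$\P(|Z|\geq\sqrt{1+S}\,\Phi^{-1}(1/2+\alpha/4))$, which is arbitrarily small
for large $S$.
\end{remark}

\section{Negative results in high dimensions}

We first show that neither part of Theorem \ref{thm:main} can be improved in
general.

\begin{theorem}
\label{thm:lower}
Let the errors be i.i.d.\ from a density $f$ with mean zero and variance one.

\smallskip\noindent
(a) Suppose $f$ is asymmetric, with an everywhere finite moment generating
function. There is $c>0$, depending only on $f$, such that for arbitrarily
large $m$, and all $n$ sufficiently large given $m$, some polyhedral rule
has a model with $m$ constraints, $v_M=\one/\sqrt n$, and
\[
\Delta_M\geq c\,\frac{\log(2m)\log(2m/p_M)}{\sqrt n}\quad\text{at }\theta=0.
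\]
(b) Suppose $f\neq\phi$ is Lipschitz, with a finite third absolute moment.
There are $c,J_0>0$, depending only on $f$, with the following property. For
all positive integers $k,r,n$ with $J_0\leq kr\leq\sqrt n/6$, there are a
design with $d=k2^r+1$ columns, a mean $\theta$, and regression contrasts
with $\|v_M\|_\infty\leq\sqrt{2/n}$, such that after $k$ steps of FS,
\[
\big|\P(\cT\leq1/2)-1/2\big|\geq c\,\frac{kr}{\sqrt n}.
\]
For $k=1$ one may instead take $d=2^r$, all entries of $X$ equal to $\pm1$,
and the contrast of the entering variable. This case also covers LAR and the
lasso.
\end{theorem}

\begin{remark}
In part (b), $kr$ is of order $k\log d$ once $d\geq k^2$, which matches
Corollary \ref{cor:paths}. Thus for fixed $k$ and any nonnormal Lipschitz
$f\in\cE(\kappa)$ with three moments, the TG statistic after FS is
asymptotically uniform, over all means, designs with at most $d$ columns,
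and contrasts with $\|v_M\|_\infty\leq\sqrt{2/n}$, if and only if
$\log d=o(\sqrt n)$. By comparison, the counterexample of \citet{trtw} has
$\|v\|_\infty^2\log d\to\infty$ and an error law that changes with $d$.
\end{remark}

Next we show that moment conditions cannot replace regularity of the
density. A Rademacher error equals $\pm1$ with equal probabilities.

\begin{theorem}
\label{thm:rough}
Consider one step of FS, LAR, or the lasso on normalized columns, with the
contrast of the entering variable.

\smallskip\noindent
(a) Let $d\leq n$. Suppose the errors are uniform and $d/\sqrt n\to\infty$,
or they are Rademacher and $d\to\infty$. There are designs with entries
$\pm n^{-1/2}$, and means, for which $\cT\to1$ in probability. The coverage
of the TG interval then tends to zero, for each $\alpha\in(0,1)$.

\smallskip\noindent
(b) For Rademacher errors and even $n$, there are designs with
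$d\leq(n+1)^2$ and all $\ell_i=2/n$ such that
$\lim_n\P(\cT\leq0.05)>0.14$ at $\theta=0$.
\end{theorem}

By part (b), the factor $Nm$ in Theorem \ref{thm:general} cannot be replaced
by a power of its logarithm.

\section{Discussion}

For errors with regular densities, the accuracy of the TG statistic is
controlled by the largest entry of the contrast and by the information that
selection reveals. Thin cells, nearly collinear predictors, and large
signals carry no further cost. For sequential regression with contrast
entries of order $n^{-1/2}$, the resulting condition is
$k\log d=o(\sqrt n)$.

Some questions remain. Our lower bounds are worst-case, and particular
designs may tolerate larger $d$. The example in Theorem \ref{thm:lower}(a)
is a general polyhedron, and we have not shown that the extra logarithm is
needed along regression paths. Theorem \ref{thm:main} does not cover
polynomial tails, and its part (a) does not cover Laplace errors. We have
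also not analyzed the bootstrap statistic of \citet{trtw}.

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:reduce}}

Translate so that $\theta=0$, and write $v=v_M$. Let $g:[0,1]\to[-1,1]$ be
continuous, with integral zero. Since $\Delta_M$ is at most the supremum of
$\E[g(T_M)\,|\,\hat M=M]$ over such $g$, it suffices to bound
$\E[g(T_M);\Pi_M]$.

\paragraph{The Stein equation.}
Let $G(t)=\int_0^tg$, so that $|G(t)|\leq\min\{t,1-t\}$. For
$-\infty\leq a<x<b\leq\infty$, let $T$ be the ratio \eqref{eq:pivot}, and set
\[
h(x,a,b)=-\frac{\Phi(b)-\Phi(a)}{\phi(x)}\,G(T).
\]
Set $h=0$ unless $a<x<b$. Where $a<x<b$,
\[
|h|\leq\frac{\min\{\Phi(b)-\Phi(x),\,\Phi(x)-\Phi(a)\}}{\phi(x)}
\leq\frac{\bPhi(|x|)}{\phi(x)}\leq\min\{2,1/|x|\}.
\]
The first bound shows that $h$ is continuous on
$\R\times[-\infty,\infty]^2$. Differentiation gives
\[
\partial_xh=g(T)+xh,\quad
\partial_ah=\frac{\phi(a)}{\phi(x)}\big(G(T)-Tg(T)\big),\quad
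\partial_bh=-\frac{\phi(b)}{\phi(x)}\big(G(T)+(1-T)g(T)\big).
\]
Thus $|\partial_xh|\leq2$ and $|\partial_ah|\leq2T\phi(a)/\phi(x)$. As
$\bPhi/\phi$ is decreasing, $T\leq\bPhi(x)/\bPhi(a)\leq\phi(x)/\phi(a)$. Hence
\begin{equation}
\label{eq:lip}
|\partial_ah|\leq2\min\{1,e^{-(a^2-x^2)/2}\}\leq\frac{4(1+x^2)}{1+a^2},
\qquad|\partial_bh|\leq\frac{4(1+x^2)}{1+b^2},
\end{equation}
where the bound for $b$ follows by symmetry.

Let $F(y)=h(v^Ty,a(y),b(y))$ on $\Pi_M$, and $F=0$ elsewhere. Then $F$ is
bounded, and Lipschitz along every line parallel to $v$, with
$\partial_vF-(v^Ty)F=g(T_M)1_{\Pi_M}$ almost everywhere. The joint density
$\prod_if_i$ belongs to $W^{1,1}(\R^n)$, so integration by parts along $v$
yields
\begin{equation}
\label{eq:stein}
\E[g(T_M);\Pi_M]=-\E[F(\epsilon)\,v^TR].
\end{equation}

\paragraph{The partitions.}
On $\Pi_M$, the function $a$ is a maximum of affine functions, one for each
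row $i$ with $(Q_Mv)_i>0$. Similarly $b$ is a minimum over the rows with
$(Q_Mv)_i<0$. An empty maximum or minimum is $-\infty$ or $\infty$. Put
$z=\lfloor x\rfloor$ and $\zeta=2+|z|$. Label $y\in\Pi_M$ by the first row
attaining $a$, the first row attaining $b$ (when these exist), and
\[
\lfloor2^jx\rfloor,\qquad\lfloor2^j\zeta^2\arctan a\rfloor,\qquad
\lfloor2^j\zeta^2\arctan b\rfloor.
\]
Let $\cK_j^M$ be the partition by labels. These partitions are nested in
$j$. Fixing the two rows takes at most $m$ linear inequalities and makes
$a,b$ affine or infinite. The other labels take at most six inequalities,
and $\Pi_M$ takes $m$.

For each $z$ there are at most $16m^28^j\zeta^4$ labels. The weights
$(32m^28^j\zeta^6)^{-1}$ therefore sum to at most
$\frac12\sum_z(2+|z|)^{-2}\leq1$. By Gibbs' inequality, the left side of
\eqref{eq:entropy} is at most
$\log(32m^28^j)+6\,\E[\log\zeta\,|\,\hat M=M]$. Since $\E|v^T\epsilon|\leq1$,
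we have $\E[\zeta\,|\,\hat M=M]\leq4/p_M$. Jensen's inequality now proves
\eqref{eq:entropy}.

\paragraph{Chaining.}
Changing one argument of $h$ at a time and using \eqref{eq:lip}, we see that
$F$ oscillates by at most $10\cdot2^{-j}$ on each cell of $\cK_j^M$. On each
such cell let $F_j$ equal the value of $F$ at one chosen point, and put
$F_{-1}=0$. Then $F=\sum_{j\geq0}(F_j-F_{j-1})$ uniformly on $\Pi_M$. The
$j$th term is constant on the cells of $\cK_j^M$ and bounded by
$20\cdot2^{-j}$. Substituting in \eqref{eq:stein} proves \eqref{eq:reduce}.

\subsection{Examples of error distributions}
\label{app:classes}

Constants here depend on $f$. If $\delta q\leq f\leq Cq$ and
$|f'|\leq C(1+|x|)f$, then $|f'+xf|/q\leq C(1+|x|)$. Log-concave densities
have exponential tails, so \eqref{eq:class} holds for large $\kappa$.

Now let $f=e^{-V}$, with $V''$ bounded and continuous, be within constant
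factors of $e^{-U}$ for a strongly convex $U$. The preceding argument
applies to $f$. Also $1+y\leq CU'(y)$ for large $y$, so
$\int_x^\infty(1+y)f(y)\,dy\leq Cf(x)$ for $x\geq0$, and symmetrically for
$x\leq0$. Hence $\tau$ is bounded. We have $\tau'=\tau V'-x$, so $\tau'f$
vanishes at $\pm\infty$ and $(\tau'f)'=(\tau V''-1)f$. Integrating over the
tail beyond $x$ shows that $\tau'$ is bounded. This proves
\eqref{eq:class2}.

For the skew normal, $V''$ lies between two positive constants. In a finite
normal mixture, one component dominates each tail and the relative weights
of the others decay at least exponentially. So $V''$ is bounded, and we may
take $U'$ to be increasing and piecewise linear, agreeing in each tail with
the negative score of the dominant component.

\subsection{Proof of Lemma \ref{lem:single}}

We may assume $K$ is closed. Write $e^{-V}$ for the joint density of
$\epsilon$, and $\E_K$ for expectation given $\epsilon\in K$. Fix
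$u\in[-1,1]^n$, and put
\[
\beta(y)=\big(u_i(1-\tau_i(y_i))\big)_{i\leq n},\qquad
L=\log(4m),\qquad t=\frac1{20\kappa^{3/2}L}.
\]
Since $((1-\tau_i)f_i)'=f_i'+xf_i$, we have $\dv(\beta e^{-V})=(u^TR)e^{-V}$.
We will dominate the flux of $\beta$ through $\partial K$ by that of a field
whose derivative has low rank.

\paragraph{A comparison field.}
The map $z(y)=y+t\beta(y)$ is a diffeomorphism of $\R^n$, whose derivative
$B$ is diagonal with entries in $[1/2,3/2]$. Let $\pi_K$ be the Euclidean
projection onto $K$, and define the Lipschitz field
\[
w(y)=z(y)-\pi_K(z(y)).
\]
Let $P=P(y)$ be the orthogonal projection onto the span of the normals of
the constraints active at $\pi_K(z(y))$, and let $D$ be its rank. Then
$w=Pw$. On the set of points projecting to the relative interior of a given
face, $\pi_K$ is the projection onto the affine hull of that face. Hence
$\nabla w=PB$ almost everywhere, as in the degrees of freedom calculation of
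\citet{mw}. Consequently
\[
\dv\,w\leq\tfrac32D,\qquad\det(I+\nabla w)=\det(I+PBP)\geq(3/2)^D.
\]
For $y\in K$, the projection inequality $w^T(y-\pi_K(z))\leq0$ gives
$\|w\|_2^2\leq t\,w^T\beta$. Thus $\|w\|_2\leq t\|P\beta\|_2$ on $K$.

If $y$ lies on a facet with outer normal $\nu$, then
$\nu^T(w-t\beta)=\nu^T(y-\pi_K(z))\geq0$. The field $(w-t\beta)e^{-V}$ and
its divergence are integrable on $K$. The divergence theorem, applied with a
nonnegative cutoff tending to one, gives
\begin{equation}
\label{eq:flux}
t\,\E_K[u^TR]\leq\E_K[\dv\,w-w^T\nabla V]
\leq\tfrac32\E_KD+\E_K|w^T\nabla V|.
\end{equation}

\paragraph{The size of the field.}
Suppose a random vector $\xi$ satisfies
$\E e^{\lambda^T\xi}\leq e^{s^2\|\lambda\|_2^2/2}$ for all $\lambda$. Let
$P_0$ be a fixed orthogonal projection of rank $r$. Taking
$\lambda=P_0Z/(\sqrt2s)$ for an independent $Z\sim N(0,I)$, and averaging,
gives $\E\exp(\|P_0\xi\|_2^2/4s^2)\leq2^{r/2}$. At most $m^r$ subspaces of
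dimension $r$ are spanned by constraint normals. Therefore
\[
\E\exp\big(\|P\xi\|_2^2/4s^2-LD\big)\leq\sum_{r\geq0}(\sqrt2/4)^r\leq2.
\]
Put $\Theta=\E_KD+\log(2/p)$. Restricting to $K$ and using Jensen's
inequality, we get $\E_K\|P\xi\|_2^2\leq4s^2L\Theta$.

This applies to $\xi=\beta(\epsilon)$ with $s^2=\kappa^2/4$, by Hoeffding's
lemma. It applies to $\xi=\nabla V(\epsilon)$ with $s^2=\kappa$, because
$1=\int e^{-V(y-\lambda)}dy\geq
\E\exp(\lambda^T\nabla V-\kappa\|\lambda\|_2^2/2)$. By Cauchy--Schwarz,
\begin{equation}
\label{eq:size}
\E_K|w^T\nabla V|\leq2t\kappa^{3/2}L\Theta=\frac\Theta{10},\qquad
\frac\kappa2\E_K\|w\|_2^2\leq\frac{t^2\kappa^3L\Theta}2\leq\frac\Theta{800}.
\end{equation}

\paragraph{The rank of the field.}
The map $y\mapsto y+w(y)$ is injective. Indeed, as a function of $z$ it is
the sum of the strictly monotone map $z\mapsto y(z)$ and the monotone map
$I-\pi_K$. The change of variables formula and $\nabla^2V\preceq\kappa I$
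give
\[
1\geq\int_Ke^{-V(y+w)}\det(I+\nabla w)\,dy\geq
p\,\E_K\exp\Big(D\log\tfrac32-w^T\nabla V-\tfrac\kappa2\|w\|_2^2\Big).
\]
By Jensen's inequality and \eqref{eq:size},
$0.4\,\E_KD\leq\log(1/p)+\Theta/9$. Hence $\Theta\leq5\log(2/p)$. Now
\eqref{eq:flux} gives $t\,\E_K[u^TR]\leq1.6\,\Theta\leq8\log(2/p)$.
Maximizing over $u$ proves the lemma.

\subsection{Proof of Lemma \ref{lem:partition}}

We first prove a one-dimensional inequality. It says that a log-concave
partition of unity is affine up to an error controlled by mutual
information.

\begin{lemma}
\label{lem:oned}
Let $q$ be a log-concave probability density on $\R$, and suppose
$\int\psi q=\int x\psi q=0$ and $\int e^{|\psi|}q\leq2$. Let
$u_1,u_2,\ldots:\R\to[0,1]$ be log-concave, with $\sum_lu_l=1$ $q$-almost
everywhere, and put $\bar u_l=\int u_lq$. Then
\[
\sum_l\Big|\int\psi u_lq\Big|\leq CI,\qquad\text{where}\quad
I=\sum_l\int u_l\log(u_l/\bar u_l)\,q.
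\]
\end{lemma}

\begin{proof}
Discard the indices with $\bar u_l=0$, and assume $I<\infty$. After an
affine change of variable, $q$ has mean zero and variance one. Then $q\leq1$
and $\int x^4q\leq C$ \citep[Section 5]{lv}. Put
\[
\gamma_l=u_l\log(u_l/\bar u_l)-u_l+\bar u_l\geq
(\sqrt{u_l}-\sqrt{\bar u_l})^2,
\]
so that $\sum_l\int\gamma_lq=I$. The set where $|x|\leq2$,
$\sum_l\gamma_l\leq4I$, and $\sum_lu_l=1$ has probability at least $1/2$.
Since $q\leq1$, it contains points $s<t$ with $t-s\geq1/3$. Define
\[
A_l=u_l(s),\quad B_l=u_l(t),\quad h_l=(\sqrt{A_l}-\sqrt{B_l})^2,\quad
z=\frac{x-s}{t-s},\quad\ell_l(x)=A_l+z(B_l-A_l).
\]
Then $\sum_lh_l\leq16I$ and $\sum_l\ell_l=1$. Therefore, $q$-almost
everywhere,
\begin{equation}
\label{eq:zero}
\sum_l|u_l-\ell_l|=2\sum_l(u_l-\ell_l)_+=2\sum_l(\ell_l-u_l)_+.
\end{equation}
So at each $x$ a one-sided bound suffices. We drop the index $l$.

If $0\leq z\leq1$, log-concavity gives
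$\ell-u\leq(1-z)A+zB-A^{1-z}B^z$. Adding the nonnegative quantity
$zA+(1-z)B-A^zB^{1-z}$ shows that $(\ell-u)_+\leq A+B-2\sqrt{AB}=h$.

Suppose $z>1$ and $A>z|B-A|$. With $\omega=B/A-1$, log-concavity gives
\[
u\leq A(1+\omega)^z\leq Ae^{z\omega}\leq A(1+z\omega+z^2\omega^2).
\]
As $B\leq2A$, we get $(u-\ell)_+\leq z^2(B-A)^2/A\leq6z^2h$.

Suppose $z>1$ and $A\leq z|B-A|$. Then $A+B\leq3z|B-A|$, and
$(B-A)^2\leq2(A+B)h$ implies $|B-A|\leq6zh$. Hence $A\leq6z^2h$,
$|\ell|\leq12z^2h$, and $\bar u\leq2A+2\gamma(s)\leq12z^2h+2\gamma(s)$.
Young's inequality $\xi\eta\leq\xi\log\xi-\xi+e^\eta$, with $\xi=u/\bar u$
and $\eta=|\psi|/2$, gives $|\psi|u\leq2\gamma+2\bar ue^{|\psi|/2}$. Using
also $|\psi|\leq2e^{|\psi|/2}$, we obtain
\[
|\psi|(u-\ell)_+\leq2\gamma(x)+e^{|\psi|/2}\big(48z^2h+4\gamma(s)\big).
\]

The case $z<0$ follows by exchanging $s$ and $t$. We have
$\max\{z,1-z\}\leq3(|x|+2)$. Summing over $l$ in \eqref{eq:zero} thus gives
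\[
|\psi|\sum_l|u_l-\ell_l|\leq4\sum_l\gamma_l+C(1+x^2)e^{|\psi|/2}I.
\]
By Cauchy--Schwarz, the right side has integral at most $CI$ against $q$.
Finally, $\int\psi\ell_lq=0$ for every $l$.
\end{proof}

Now let $\xi_i$ be finitely many independent variables with log-concave
densities $q_i$, and let $\psi_i$ be as in Lemma \ref{lem:oned}. Suppose
$\xi$ almost surely lies in exactly one of a countable family of convex sets
$K$, and put $\pi_K=\P(\xi\in K)$. Marginals of log-concave functions are
log-concave \citep{prekopa}, so $u_{K,i}(x)=\P(\xi\in K\,|\,\xi_i=x)$ is
log-concave. The relative entropy of a law with respect to a product measure
is at least the sum of the relative entropies of its marginals. Applied to
the law of $\xi$ given $\xi\in K$, this says that
$\sum_i\int u_{K,i}\log(u_{K,i}/\pi_K)q_i\leq\pi_K\log(1/\pi_K)$. Summing
Lemma \ref{lem:oned} over $i$, we get
\begin{equation}
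\label{eq:logconcave}
\sum_K\sum_i\big|\E[\psi_i(\xi_i)1\{\xi\in K\}]\big|
\leq C\sum_K\pi_K\log(1/\pi_K).
\end{equation}

For $f_i\in\cE(\kappa)$, take $q_i,\delta_i,\psi_i$ from \eqref{eq:class}.
Then $f_i'$ and $xf_i'$ are integrable, with integrals $0$ and $-1$, so
$\int\psi_iq_i=\int x\psi_iq_i=0$. Generate $\epsilon$ as follows.
Independently for each $i$, with probability $\delta_i$ put $i$ in a set $J$
and draw $\epsilon_i$ from $q_i$. Otherwise draw it from
$(f_i-\delta_iq_i)/(1-\delta_i)$. By \eqref{eq:class},
\[
\E[R_i;K]=\kappa\,\E[1\{i\in J\}\psi_i(\epsilon_i);K].
\]
Condition on $J$ and the coordinates outside $J$, and apply
\eqref{eq:logconcave} to the sections of the sets $K$, which are convex.
Taking expectations proves the lemma, since conditioning does not increase
entropy.

\subsection{Proof of Theorem \ref{thm:main}}

For (a), Lemma \ref{lem:single} and \eqref{eq:entropy} give
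\[
\sum_{K\in\cK_j^M}\|\E[R;K]\|_1
\leq C\kappa^{3/2}\log(2m)\sum_{K\in\cK_j^M}\P(K)\log\frac2{\P(K)}
\leq C\kappa^{3/2}\log(2m)\,p_M\Big(j+\log\frac{2m}{p_M}\Big).
\]
Insert this in \eqref{eq:reduce} and sum over $j$.

For (b), the union of the $\cK_j^M$ over all $M$ with $p_M>0$ satisfies the
hypothesis of Lemma \ref{lem:partition}. By the chain rule and
\eqref{eq:entropy}, its entropy is at most $C(j+H(\hat M)+\log(2m))$. Sum
\eqref{eq:reduce} over $M\in\cM_0$ and apply that lemma for each $j$. The
last assertion follows by taking $m\leq N$.

\subsection{Proof of Lemma \ref{lem:stable}}

We have $T_M=\P(U>0)$, where $U$ has density proportional to $e^{-xu-u^2/2}$
on $[-s_-,s_+]$. Truncating a normal law to an interval does not increase
its variance \citep{bl}. Hence
$|\partial_xT_M|=|\Cov(1\{U>0\},U)|\leq1/2$.

Put $\lambda=\phi(a)/(\Phi(b)-\Phi(a))$. Then
$\partial T_M/\partial\log s_-=-\lambda s_-T_M$. The truncated normal is
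log-concave, so its hazard rate increases from the value $\lambda$ at $a$.
Thus $T_M\leq e^{-\lambda s_-}$ and $\lambda s_-T_M\leq1/e$. The bound for
$s_+$ is symmetric.

\subsection{Proof of Theorem \ref{thm:general}}

If $\xi_i\in\R^r$ are independent and centered, and their sum has identity
covariance, then its Wasserstein-1 distance from $N(0,I_r)$ is at most
\[
\sum_i\E\Big[\|\xi_i\|_2^2\min\big\{4.5,\ (11.1+0.83\log r)\|\xi_i\|_2\big\}\Big]
\]
\citep[Section 3]{raic}. Let $P_X$ project onto the column space of $X$.
Applying this bound in an orthonormal basis of that space, we can couple $Y$
with $Y'\sim N(\theta,I)$ so that $\E\|P_X(Y-Y')\|_2\leq C\rho$.

Let $\gamma=(Nm\rho)^{1/3}$, which we may assume is at most $1/2$, and let
$\delta=\gamma/(Nm)$. Let $E$ be the event that
$\|P_X(Y-Y')\|_2\leq\gamma\delta$ and that $Y'$ is farther than $\delta$
from every constraint hyperplane. Then
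\[
\P(E^c)\leq C\rho/(\gamma\delta)+Nm\delta\leq C\gamma.
\]
On $E$, the two responses select the same model. Their constraint slacks,
and hence their values of $s_\pm$, agree up to factors in
$[1-\gamma,1+\gamma]$. Their values of $x$ differ by at most $\gamma$. By
Lemma \ref{lem:stable}, their TG statistics differ by at most $2\gamma$.

The statistic of $Y'$ is exactly uniform given its model \citep{lee}, and
the two vectors of model probabilities differ by at most $2\P(E^c)$ in
$\ell_1$. So the sum in the theorem is at most $2\gamma+4\P(E^c)\leq C\gamma$.

\subsection{Proof of Theorem \ref{thm:sigma}}

With scale $e^u$, the statistic equals $\P(Z>x)$, where $Z$ has density
$q(z)\propto\exp(-e^{-2u}z^2/2)$ on $[a,b]$. Its derivative in $u$ is
$\Cov(1\{Z>x\},-2\log q(Z))$. Every log-concave density $q$ on $\R$
satisfies $\Var(\log q(Z))\leq1$ \citep{fmw}. So the derivative is at most
one in absolute value. Integrating from $\log\sigma$ to $\log\hat\sigma$
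gives the first claim. The second follows by splitting on the event
$\{|\log(\hat\sigma/\sigma)|\leq\gamma\}$.

\subsection{Proof of Theorem \ref{thm:lower}}

Constants in this proof may depend on $f$.

\paragraph{Part (a).}
The cumulant generating function $\Lambda$ of $f$ is not even. So there is
$\lambda>0$ with $\mu=\Lambda'(\lambda)+\Lambda'(-\lambda)\neq0$. Put
$\nu=\Lambda'(\lambda)-\Lambda'(-\lambda)$ and
$I=\lambda\nu-\Lambda(\lambda)-\Lambda(-\lambda)>0$. For a block of $2r$
errors, let $S$ be their sum, and let $U$ be the sum of the first $r$ minus
the sum of the rest. Cram\'er's theorem gives
$\pi=\P(U>\nu r)=e^{-r(I+o(1))}$ as $r\to\infty$.

Under the law tilted by $e^{\lambda U}$, the variable $S/r$ concentrates
exponentially around $\mu$. On $\{U>\nu r\}$, the density of the original
law with respect to the tilted one is at most $e^{-rI}$. It follows that
$\E[S/r\,|\,U>\nu r]\to\mu$. Since $\E S=0$, we get
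$\E[S\,|\,U\leq\nu r]\sim-\pi r\mu$.

Take $m=\lceil\pi^{-2}\rceil$ disjoint blocks, and let $\Pi_M$ impose
$U\leq\nu r$ on each. Partition its complement by the first violated
constraint. Then $\log(2m)\asymp r$ and $\log(2m/p_M)\sim m\pi$. The sum
$\Sigma$ of all errors in the blocks has
$|\E[\Sigma\,|\,\hat M=M]|\sim m\pi r|\mu|$. The vector $v=\one/\sqrt n$ is
parallel to all facets of $\Pi_M$, so $T_M=\bPhi(v^T\epsilon)$. Apply the
Berry--Esseen theorem to the $n-2rm$ remaining errors, and then dominated
convergence. For fixed $r$ this gives
\[
\liminf_{n\to\infty}\sqrt n\,\big|\P(T_M\leq1/2\,|\,\hat M=M)-1/2\big|
\geq\phi(0)\big|\E[\Sigma\,|\,\hat M=M]\big|-C,
\]
with $C$ independent of $r$. The claim follows for all large $r$.

\paragraph{Part (b): the designs.}
Let $A(x)=\int_x^\infty yf(y)\,dy$. There is $x_0$ with $f(x_0)>0$ and
$A(x_0)\neq f(x_0)$. Otherwise $f'=-xf$ on $\{f>0\}$, and continuity would
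force $f=\phi$. Put
\[
J=kr,\qquad\mu_0=2f(x_0),\qquad
\mu_1=2A(x_0)=\E[\epsilon_1\sign(\epsilon_1-x_0)].
\]

Split the observations into sets $S_1,\ldots,S_k$ of size $r$, sets
$L_1,\ldots,L_k$ of size $5r$, and a remainder $B$. Let $S=\bigcup_lS_l$.
The columns of $X$ are
\[
X_{l,s}=s+\one_{L_l}\quad(l\leq k,\ s\in\{-1,1\}^{S_l}),\qquad
Z=\one_B-\sum_l\one_{L_l},
\]
where $s$ is extended by zero. Let $\theta^0=\sum_l\beta_l\one_{L_l}$ with
$2>\beta_1>\cdots>\beta_k\geq1$, and $\theta=t\theta^0-x_0\one_S$. We will
let $t\to\infty$.

The FS score of a column is the absolute inner product of the response with
the normalized residual of that column. Suppose one column from each of the
groups $1,\ldots,l-1$ is active, and the response is $\theta^0$.
\begin{itemize}
\item A column in group $l'\geq l$ has score $5\beta_{l'}\sqrt{r/6}$.
\item A column in group $l'<l$ has score at most the norm of the residual of
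$\theta^0$ on that group, which is $\beta_{l'}\sqrt{5r/6}<5\sqrt{r/6}$.
\item The column $Z$ has score at most $10kr/\sqrt{|B|}<5\sqrt{r/6}$, because
$24k^2r\leq2n/3<n-6kr$.
\end{itemize}
Scores are 1-Lipschitz in the response. So on any fixed ball of errors, for
large $t$, FS selects from group $l$ at step $l$, and all active
coefficients are positive. Within group $l$ it maximizes $s^TY$, so it picks
$s_i=\sign(\epsilon_i-x_0)$.

For these models let $v$ be the contrast for $Z$ in the regression on $Z$
and the active columns. It is proportional to $Z+\frac56\sum_lX_{l,s}$, whose
entries are $\frac56s_i$ on $S$, $-\frac16$ on the $L_l$, and $1$ on $B$. For
all other models use $Z/\|Z\|_2$. In each case $\|v\|_\infty\leq\sqrt{2/n}$.

For the second design, with $k=1$, take the columns $s+\one_{S^c}$ for
$s\in\{-1,1\}^S$, and $\theta=t\one_{S^c}-x_0\one_S$. The same signs are
selected, and $v=(s+\one_{S^c})/\sqrt n$.

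In both designs $v_i=\eta\,\sign(\epsilon_i-x_0)$ on $S$, with a nonrandom
$\eta\asymp n^{-1/2}$ and $\lambda=J\eta\leq1$. Off $S$, the entries of $v$
are nonrandom. On any fixed ball, only the sign constraints remain for large
$t$. Hence, almost surely as $t\to\infty$,
\[
\cT\to T_\infty=\frac{\bPhi(x)}{\bPhi(x-D)},\qquad
x=v^T\epsilon,\qquad D=\eta^{-1}\min_{i\in S}|\epsilon_i-x_0|.
\]

\paragraph{Part (b): the limiting statistic.}
For $u>0$, the ratio $\bPhi(x)/\bPhi(x-u)$ decreases strictly from 1 to 0 in
$x$. In particular $T_\infty$ has no atoms, so it suffices to prove the bound
for $T_\infty$. Let $\xi(u)$ be the point where the ratio equals $1/2$. Then
$\xi$ is positive and decreasing, and $\xi(1)<1$. From
$\Phi(\xi)-\frac12=\frac12\Phi(\xi-u)$ we get $\xi(u)\leq C\Phi(1-u)$ for
$u\geq1$. Thus $F_\nu(u)=\bPhi(\xi(u)-\nu)$ is increasing in $u$, and
$\int u^2dF_\nu(u)\leq C$ for all $\nu$.

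The sum $\sum_{i\in S}v_i\epsilon_i$ has mean $\lambda\mu_1$ and variance at
most $J\eta^2$. The remaining part of $x$ is independent of the errors in
$S$, and has variance $1-J\eta^2\geq1-\eta$. Applying the Berry--Esseen
theorem to this part gives
\[
\big|\P(T_\infty\leq1/2)-\E F_{\lambda\mu_1}(D)\big|\leq C\eta\sqrt J.
\]
Let $D'$ be exponential with rate $\lambda\mu_0$. As $f$ is Lipschitz,
\[
|\P(D>u)-\P(D'>u)|\leq
J\big|\P(|\epsilon_1-x_0|>\eta u)-e^{-\mu_0\eta u}\big|\leq CJ\eta^2u^2.
\]
Integrating against $dF_{\lambda\mu_1}$ shows that replacing $D$ by $D'$
costs at most $CJ\eta^2\leq C\eta$.

If $x'\sim N(\lambda\mu_0,1)$ is independent of $D'$, then $(x',x'-D')$ has
density proportional to $\phi(x)e^{\lambda\mu_0a}1\{a<x\}$. So given
$x'-D'=a$, the variable $x'$ is standard normal truncated to $[a,\infty)$.
Therefore $\E F_{\lambda\mu_0}(D')=1/2$.

Finally, $F_{\lambda\mu_1}-F_{\lambda\mu_0}$ has constant sign, and has
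absolute value at least $c\lambda$ on $[1,\infty)$. Also
$\P(D'\geq1)\geq e^{-\mu_0}$. Altogether,
\[
\big|\P(T_\infty\leq1/2)-1/2\big|\geq\lambda\big(c-C/\sqrt J\big).
\]
Choosing $J_0$ large, and then $t$ large, completes the proof.

\subsection{Proof of Theorem \ref{thm:rough}}

For (a), take the columns $\one$ and $\one-2e_j$, $j<d$, divided by
$\sqrt n$. Let $-\omega$ be the left endpoint of the support of the errors,
and put $\theta=(\omega+1/n)\one$. All entries of $Y$ are positive, so the
first column is selected, $v=\one/\sqrt n$, and $s_+=\infty$. Its cell
requires $y_j\geq0$ for $j<d$, so $s_-\leq\sqrt n\min_{j<d}Y_j$. This
minimum is $1/n+O_\P(1/d)$ for uniform errors. It equals $1/n$ with
probability $1-2^{1-d}$ for Rademacher errors. In either case $s_-\to0$ in
probability. As $x=O_\P(1)$, we get $\cT=\bPhi(x)/\bPhi(x-s_-)\to1$.

For (b), split the observations into halves $B_1,B_2$. Take one normalized
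column on each line spanned by a nonzero vector $i\one_{B_1}+j\one_{B_2}$,
with integers $|i|,|j|\leq n/2$. With probability tending to one, $P_XY$ is a
nonzero multiple of a column. That column is selected, and $P_XY=xv$ with
$x>0$. Moving $Y$ along $v$ changes the model only when $x$ changes sign, so
$a=0$, $b=\infty$, and $\cT=2\bPhi(x)$. By the central limit theorem,
$x^2=\|P_XY\|_2^2$ converges in law to $\chi_2^2$. Hence
$\P(\cT\leq0.05)\to\exp(-\Phi^{-1}(0.975)^2/2)>0.14$.

\end{document}
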